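\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[One round wandering domain]{One round wandering domain\\ for diffeomorphisms of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\T{{\mathbb T}}
\newcommand\Sph{{\mathbb S}}
\newcommand\dee{\partial}
\newcommand\id{\operatorname{id}}
\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{dist}}
\newcommand\supp{\operatorname{supp}}
\newcommand\be{{\mathbf e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
We ask how smooth a Denjoy-type diffeomorphism of the $n$-torus, $n\ge2$, can be if just one wandering ball has round iterates. It cannot be $C^1$ if the $n$-th powers of the diameters of its wandering domains are summable; this contains a theorem of S.~Merenkov. With no assumption on the other domains, it cannot be $C^3$ when $n\ne3$; earlier arguments required $C^{n+1}$. For $n=2$ the exponent $3$ is optimal: we construct an example that is $C^r$ for every $r<3$.
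\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\noindent
S.~Merenkov~\cite{Me19} proved that the wandering domains of a Denjoy-type $C^1$-diffeomorphism of $\T^n$, $n\ge2$, cannot all be round. In class $C^{n+1}$ this had been shown by A.~Norton and D.~Sullivan~\cite{NS96} for $n=2$, and by A.~Navas~\cite{Na18} for all $n\geq2$. The earlier arguments have one advantage: they need only a single orbit of round domains, and this is the form in which the abstract of~\cite{Na18} states the result.

Here we study what regularity is needed when only one orbit is round. A \emph{round wandering ball} of $f$ is an open Euclidean ball whose iterates under a lift of $f$ are Euclidean balls with pairwise disjoint projections to $\T^n$. The remaining terms are defined in Section~\ref{S:Prelim}.

\begin{theorem}\label{T:Main}
Let $n\ge2$, and let $f$ be a Denjoy-type $C^1$-diffeomorphism of $\T^n$. Then $f$ has no round wandering ball if either

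{\rm(a)} the wandering domains $U$ of $f$ satisfy $\sum_U(\diam U)^n<\infty$, or

{\rm(b)} $f$ is $C^3$ and $n\ne3$, or $f$ is $C^4$ and $n=3$.
\end{theorem}

\begin{theorem}\label{T:Sharp}
For almost every $\alpha\in\R^2$ there is a Denjoy-type diffeomorphism of $\T^2$, semi-conjugate to the translation by $\alpha$, that is $C^r$ for every $r<3$, is conformal on its minimal set, and has a round wandering ball.
\end{theorem}

If all wandering domains are round, the sum in (a) is comparable to their total volume, so (a) contains the theorem of~\cite{Me19}. Part (b) is new for $n\ge4$, where it replaces $C^{n+1}$ by $C^3$. Theorem~\ref{T:Sharp} shows that, for $n=2$, the summability in (a) cannot be dropped and the exponent in (b) cannot be lowered. It also shows that \cite[Theorem~2]{NS96}, which excludes Denjoy-type $C^{2+\rm Zygmund}$-diffeomorphisms of $\T^2$ that are conformal on the minimal set, is sharp in the H\"older scale. We do not determine the optimal exponent for $n\ge3$; see Section~\ref{S:Remarks}.

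In later work Merenkov relaxed roundness to bounded geometry, for minimal sets of measure zero~\cite[Theorem~1.3]{Me21} and for surfaces~\cite{Me24}. These results restrict the shape of every wandering domain. The closest result to (b) is~\cite[Theorem~1.5]{Me21}. It excludes $C^3$-diffeomorphisms that are conformal on the minimal set when $n\ge3$, provided that this set is connected, is locally rectifiably connected, and has a dense set of Lebesgue density points. Our proof removes these hypotheses for $n\ge4$.

Part (a) follows from a length estimate of transboundary type, as in~\cite{Sch95, Me21}, combined with averaging. For (b) we use the Weyl tensor to remove the non-conformality of $f$ one fiber of the semi-conjugacy at a time. The example is built by successive conjugations, in the spirit of~\cite{AK70}, followed by one application of the measurable Riemann mapping theorem. Diffeomorphisms of $\T^2$ of class $C^{3-\epsilon}$ that are semi-conjugate to minimal translations and have wandering topological discs go back to P.~D.~McSwiggen~\cite{McS93}. The new point is conformality on the minimal set.

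\section{Preliminaries}\label{S:Prelim}

\subsection{Denjoy-type homeomorphisms}
Let $\T^n=\R^n/\Z^n$, $n\geq 2$. As in~\cite{NS96, Me19}, an orientation preserving homeomorphism $f$ of $\T^n$ has \emph{Denjoy type} if it is not conjugate to a minimal translation, but $h\circ f=R\circ h$ for a minimal translation $R$ and a continuous map $h$ that is homotopic to the identity and has only countably many fibers with more than one point.

We use the same letters for maps and sets on $\T^n$ and for their lifts to $\R^n$. Thus $f-\id$ and $h-\id$ are periodic, and $h\circ f=h+\alpha$, where $R(x)=x+\alpha$. The \emph{minimal set} $\Lambda$ is the complement of the union of the interiors of the fibers of $h$. The \emph{wandering domains} are the components of $\R^n\setminus\Lambda$, counted modulo $\Z^n$. Each of them lies in a fiber. Hence their diameters are uniformly bounded, and $f$ permutes them without cycles. We call $x$ \emph{simple} if $\{x\}$ is a fiber. Simple points belong to $\Lambda$.

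\begin{lemma}\label{L:Top}
{\rm(i)} Simple points are dense in $\Lambda$.

{\rm(ii)} Each fiber $K\subset\R^n$ has connected complement.

{\rm(iii)} If a $C^1$ function vanishes on $\Lambda$, then so does its derivative.
\end{lemma}

\begin{proof}
The map $h\colon\R^n\to\R^n$ is proper and onto. Let $V$ be the countable set of values with more than one preimage. Then $h$ is a homeomorphism over each compact subset of $\R^n\setminus V$.

(i) The image of a ball centered on $\Lambda$ is connected and is not a point, so it is not contained in $V$.

(ii) Let $K=h^{-1}(y)$. The set $\R^n\setminus(V\cup\{y\})$ is path connected, and hence so is its preimage. If a component of $\R^n\setminus K$ missed this preimage, $h$ would be constant on it. The constant would be $y$, because the boundary of the component lies in $K$. This is impossible.

(iii) Otherwise a neighborhood in $\Lambda$ of some simple point $x$ embeds in $\R^{n-1}$. There are arbitrarily small spheres centered at $h(x)$ that miss $V$. Their preimages are topological $(n-1)$-spheres in that neighborhood, contrary to invariance of domain.
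\end{proof}

\subsection{Quasiconformal maps}
We use the following standard facts; see~\cite{AIM09, IM01}. Uniformly quasiconformal homeomorphisms of $\R^n$ are uniformly quasisymmetric. They are therefore equicontinuous if they commute with $\Z^n$, and a normalized sequence of them subconverges to a quasiconformal homeomorphism. For $n\ge3$, a quasiconformal map of a domain that is conformal almost everywhere is M\"obius (Liouville's theorem).

In the plane, the distance between two conformal structures at a point is the logarithm of the dilatation of the identity map between them. A bounded measurable structure is made standard by a normalized quasiconformal map, which depends continuously on the structure. A $K$-quasiconformal map is locally $1/K$-H\"older. If uniformly quasiconformal maps converge to a homeomorphism and their Beltrami coefficients converge almost everywhere, then the limit map has the limit coefficient. A quasiconformal map whose coefficient is $C^s$, with $s>0$ not an integer, is a $C^{1+s}$-diffeomorphism.

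We also need two estimates on the unit disc $\D$, with absolute constants.

\smallskip
(Q1) If $g$ is quasiconformal on $\D$, its coefficient has $C^3$-norm at most $1/2$, and $d=\diam g(\frac12\D)$, then $|D^qg(0)|\le Cd$ for $1\le q\le3$, and $|Dg(0)^{-1}|\le C/d$.

(Q2) If $F$ is a quasiconformal self-map of $\D$ with $F(0)=0$, and its coefficient is bounded by $\epsilon$, then $|F(z)-F(1)z|\le C\epsilon$.

\smallskip
For (Q1), cut off the coefficient outside $\frac34\D$. By Schauder estimates the principal solutions form a relatively compact family of $C^3$-diffeomorphisms. On $\frac34\D$ the map $g$ differs from one of them by a univalent map, to which Koebe's theorem applies. For (Q2), reflect in the unit circle and apply the Schwarz lemma to the holomorphic dependence of normalized solutions on the coefficient.

\subsection{Conformally flat metrics}
We use the following low regularity form of the Weyl--Schouten theorem, due to T.~Liimatainen and M.~Salo.

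\begin{lemma}\cite[Theorem~1.3(a)]{LS16}\label{L:Weyl}
Let $g$ be a $C^2$ Riemannian metric on $\R^n$, $n\ge4$, with vanishing Weyl tensor. Then every point has a neighborhood with a $C^1$ coordinate chart that is conformal from $g$ to the Euclidean metric.
\end{lemma}

\section{Proof of Theorem~\ref{T:Main}}\label{S:Proof}

\noindent
Suppose that $f$ has a round wandering ball $B$. This assumption is used only in the next lemma, a variant of~\cite[Lemma~3.1]{Me19}.

\begin{lemma}\label{L:Conf}
We have $\Lambda\ne\T^n$, and $Df$ is conformal at each point of $\Lambda$.
\end{lemma}

\begin{proof}
The $\omega$-limit set in $\T^n$ of the center of $B$ is compact and invariant, so $h$ maps it onto $\T^n$. It therefore contains all simple points, and hence $\Lambda$. It misses $B$, so $\Lambda\ne\T^n$. The radii of $f^j(B)$ tend to $0$ by disjointness. Thus each $x\in\Lambda$ is the limit of small balls whose images under $f$ are balls. Rescaling and using the continuity of $Df$, we see that $Df(x)$ maps a ball onto a ball.
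\end{proof}

\subsection{Proof of (a)}
Let $u_k$ be the first coordinate of $\frac1k\sum_{j=0}^{k-1}f^j$. Its oscillation on a wandering domain $U$ is at most
$$
d_k(U)=\frac1k\sum_{j=0}^{k-1}\diam f^j(U).
$$
Averages along a permutation without cycles tend to $0$ in $\ell^n$. This is clear for finitely supported sequences, and follows in general by density. Hence $\|d_k\|_{\ell^n}\to0$. On $\Lambda$ we have $|Df^j|^n=\det Df^j$, so H\"older's inequality on $\T^n$ gives $\int_\Lambda|\nabla u_k|\le|\Lambda|$.

The image under $u_k$ of a segment $\gamma=[0,1]\times\{x'\}$ has length at least $1$. Therefore
$$
1\le\int_{\gamma\cap\Lambda}|\nabla u_k|+\sum_{U\cap\gamma\ne\emptyset}d_k(U),
$$
where the sum is over components of $\R^n\setminus\Lambda$. Integrating over $x'\in[0,1]^{n-1}$ and collecting integer translates, we get
$$
1\le|\Lambda|+C\sum_Ud_k(U)(\diam U)^{n-1}.
$$
The last sum tends to $0$ by H\"older's inequality. This contradicts $|\Lambda|<1$.

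\subsection{Proof of (b)}
Put $g=(\det Df)^{-2/n}Df^TDf$. By Lemmas~\ref{L:Conf} and~\ref{L:Top}(iii), the matrix $g-I$ vanishes on $\Lambda$ together with all derivatives up to its order of smoothness.

For $n=2,3$ we follow~\cite{NS96, Na18}. Here $g$ is $C^n$, so the dilatation of $Df(x)$ is at most $1+C\dist(x,\Lambda)^n$. For $x\notin\Lambda$, the balls centered at $f^j(x)$ of radii $\dist(f^j(x),\Lambda)$ lie in distinct wandering domains, so their total volume is at most $1$. Hence the maps $f^j$, $j\in\Z$, are uniformly quasiconformal, and so they are equicontinuous. This is incompatible with $\diam f^j(B)\to0$.

For $n\ge4$ we use the following lemma.

\begin{lemma}\label{L:Local}
Let $n\geq4$ and let $f$ be $C^3$. For each fiber $K\subset\R^n$ there is a $C^1$-diffeomorphism $F_K$ of $\R^n$, equal to the identity outside $K$, such that $f\circ F_K^{-1}$ is conformal at each point of $K$.
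\end{lemma}

\begin{proof}
Let $g_K=g$ on $K$ and $g_K=I$ elsewhere. Since $\dee K\subset\Lambda$, this is a $C^2$ metric, and at each point its $2$-jet is that of $g$ or that of $I$. The metric $g$ is a multiple of the pull-back of $I$ by a $C^3$-diffeomorphism, so its Weyl tensor vanishes. The Weyl tensor depends only on the $2$-jet, so it vanishes for $g_K$ as well.

By Liouville's theorem, the charts given by Lemma~\ref{L:Weyl} differ locally by M\"obius maps. As $\R^n$ is simply connected, they can be continued to a local diffeomorphism $F_K\colon\R^n\to\Sph^n$ that is conformal from $g_K$. The set $\R^n\setminus K$ is connected by Lemma~\ref{L:Top}(ii). So $F_K$ is a single M\"obius map there, and we may take this map to be the identity. Then $F_K$ extends to a local diffeomorphism of $\Sph^n$ that fixes $\infty$, and such a map is a diffeomorphism. It preserves $K$. On $K$, both $f$ and $F_K$ are conformal from $g$.
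\end{proof}

Enumerate the fibers in $\R^n$ with non-empty interior as $K_1,K_2,\dots$. The maps $f\circ F_{K_1}^{-1}\circ\dots\circ F_{K_m}^{-1}$ agree with $f$ on $\Lambda$, and their dilatations do not exceed that of $f$. They converge to a quasiconformal homeomorphism $F$ of $\R^n$ that is conformal outside $\Lambda$. Since $F=f$ on $\Lambda$, we also have $DF=Df$ almost everywhere on $\Lambda$. So $F$ is conformal almost everywhere, and hence is a similarity.

As $F-\id$ is bounded on the periodic set $\Lambda$, the map $F$ is a translation. On $\Lambda$ we have $h\circ F^j=h+j\alpha$, and $h-\id$ is bounded, so $F=R$. Thus $\Lambda$ is invariant under a minimal translation, which contradicts $\Lambda\ne\T^n$.
\qed

\section{Proof of Theorem~\ref{T:Sharp}}\label{S:Example}

\noindent
We first construct a diffeomorphism $f$ that is conformal on its minimal set. It is a limit of maps $G_k\circ R\circ G_k^{-1}$ with $G_k=G_{k-1}\circ\Psi_k$. At level $k$ we place about $\delta_k^{-2}$ thin horizontal rectangles, called holes, along the orbit of $0$. The map $\Psi_k$ blows up some of the new holes so that they cover the old ones, and it is almost conformal outside the new holes. To make this possible, we change the flat conformal structure of the torus from level to level. Roughly, $\Psi_k$ varies on the scale $\delta_k$ and commutes with $R$ up to a relative error $\delta_k^2$, which accounts for the exponent $3$. The round ball is produced by a last perturbation.

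\subsection{Scales and holes}
Let $\|\cdot\|$ denote the distance to $\Z$. Almost every $\alpha=(\alpha_1,\alpha_2)$ has the following two properties. First, by the Borel--Cantelli lemma,
$$
j\,\|j\alpha_1\|\,\|j\alpha_2\|\ge c\,(\log2j)^{-4},\qquad j\ge1.
$$
Second, by a theorem of W.~M.~Schmidt~\cite{Sc64}, the discrepancy of $(j\alpha)_{1\le j\le M}$ with respect to axis-parallel rectangles is $O((\log M)^4/M)$. We fix such an $\alpha$. The translation $R$ by $\alpha$ is minimal.

All levels $k$ below are at least $k_0$, a sufficiently large integer. Constants denoted by $C$ do not depend on $k$ or $k_0$. Put
\begin{gather*}
\delta_k=e^{-k^{10}},\qquad M_k=\lceil\delta_k^{-2}\rceil,\qquad
\ell_k=\delta_ke^{k^4},\qquad a_k=\ell_ke^{k^2},\\
s_k=\delta_ke^{k-k^4},\qquad b_k=\delta_ke^{-k-k^2-k^4},\qquad \tau_k=\delta_ke^{-k^5},
\end{gather*}
and write $Q_j(u,v)=j\alpha+[-u,u]\times[-v,v]$. Since $a_kb_k=e^{-k}\delta_k^2$ and $\ell_ks_k=e^k\delta_k^2$, the two properties of $\alpha$ give the following statements on $\T^2$.

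\smallskip
(D1) The rectangles $Q_j(ka_k,kb_k)$, $|j|\le100M_k$, are pairwise disjoint.

(D2) Each axis-parallel rectangle of width $\ell_k$ and height $s_k$ contains a point $j\alpha$ with $M_k\le j\le2M_k$.

\smallskip
Define sets of integers
\begin{align*}
J_k&=\{|j|\le10M_{k-1}\}\cup\{M_k\le j\le2M_k\},\\
I_k&=\{j:\dist(j,J_k)\le3M_{k-1}\}.
\end{align*}
The set $I_k$ consists of two intervals. Put $u_{k,j}=a_k$ on the one that contains $0$, and $u_{k,j}=\ell_k$ on the other. The \emph{holes} of level $k$ and their union are
$$
H_{k,j}=Q_j(5u_{k,j},5\tau_k),\quad j\in I_k,\qquad E_k=\bigcup_{j\in I_k}H_{k,j}.
$$
The use of two different lengths will keep the set of non-trivial fibers countable.

Choose a smooth function $\theta_k\colon\T^2\to[0,1]$ as follows. For each $j\in I_k$, rescale a fixed bump function so that it equals $1$ on $Q_j(3u_{k,j},3\tau_k)$ and is supported in $Q_j(4u_{k,j},4\tau_k)$. Add these functions with weights that equal $1$ for $\dist(j,J_k)\le M_{k-1}$, equal $0$ for $\dist(j,J_k)\ge2M_{k-1}$, and are linear in $j$ in between. Then $E_k$ contains the $\tau_k$-neighborhood of
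$$
S_k=\supp\theta_k\cup R^{-1}(\supp\theta_k).
$$

Let $\eta_{k_0}=1$ and $\eta_k=e^{-k}\eta_{k-1}$, so that $e^{-k^2}\le\eta_k\le1$. For a parameter $\omega\in\C$ with $|\omega-i|\le1/2$, the complex coordinate of level $k$ is
$$
w_k(x,y)=x+\omega\eta_ky.
$$

We write $N$ for any quantity of the form $e^{Ck^9}$. Thus $N=\delta_k^{-o(1)}$, and all the lengths defined above at levels $k-2,k-1,k$ lie between $\delta_k/N$ and $N\delta_k$. A smooth function $u$ on $\T^2$, depending on $k$, is \emph{slow} if for each $q\ge0$
$$
\delta_k^q\,|D^qu|\le N,\qquad \delta_k^q\,|D^q(u\circ R-u)|\le N\delta_k^2,
$$
where the constant in $N$ may depend on $q$. For example, $\theta_k$ is slow. By the product and chain rules, slowness is preserved by sums, products, the operator $\delta_kD$, reciprocals of functions of modulus at least $1/N$, and precomposition with $\id+\delta_kv$ for slow $v$.

\subsection{The maps $\Psi_k$}

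\begin{lemma}\label{L:Psi}
For $k>k_0$ there is a smooth diffeomorphism $\Psi_k$ of $\T^2$, homotopic to the identity and independent of $\omega$, with the following properties.

{\rm(1)} It moves points by at most $100a_{k-1}$ horizontally and $101b_{k-1}$ vertically. Outside the rectangles $Q_j(401a_{k-1},401b_{k-1})$, $|j|\le40M_{k-2}$, it moves points by at most $100\ell_{k-1}$ horizontally.

{\rm(2)} For $j\in I_{k-1}$, it fixes $j\alpha$, commutes with $R$ on $Q_j(a_k,\tau_k)$, and maps the interior of this rectangle onto a set containing $H_{k-1,j}$.

{\rm(3)} $|D\Psi_k^{-1}|\le e^{3k^4}$.

{\rm(4)} At each point where $\theta_k\ne1$ there is $\lambda\in(0,51a_{k-1}/a_k]$ such that
$$
|w_{k-1}(D\Psi_kv)-\lambda w_k(v)|\le Ce^{-k}\lambda|w_k(v)|,\qquad v\in\R^2.
$$

{\rm(5)} The function $(\Psi_k-\id)/\delta_k$ is slow.
\end{lemma}

\begin{proof}
By \emph{normalized coordinates} we mean $(x/a_{k-1},y/b_{k-1})$.

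\emph{Step 1: a blow-up.} Let $c_j=1$ for $|j|\le20M_{k-2}$, let $c_j=\ell_{k-1}/a_{k-1}$ for $40M_{k-2}\le|j|\le4M_{k-1}$, and let $c_j=0$ for $|j|\ge5M_{k-1}$. Interpolate linearly in between. Then
\begin{equation}\label{E:c}
c_j=c_{j+1}=u_{k-1,j}/a_{k-1},\qquad j\in I_{k-1}.
\end{equation}
Put $\rho_0=a_k/a_{k-1}$ and $\beta=1/\log(1/\rho_0)$, so that $\rho_0^\beta=1/e$ and $\beta\sim1/(10k^9)$. Fix a smooth non-increasing function $\chi$ with $\chi=1$ on $[0,1]$, $\chi=0$ on $[400,\infty)$, and $|\chi'|\le1/300$. For $|j|\le5M_{k-1}$, in normalized coordinates $\zeta$ centered at $j\alpha$, define
$$
\Theta(\zeta)=L(|\zeta|)\,\zeta,\qquad
L(\rho)=1+50c_j\chi(\rho)(\rho^2+\rho_0^2)^{(\beta-1)/2}
$$
on $|\zeta|\le400$. These discs are disjoint by (D1). Elsewhere put $\Theta=\id$ and $L=1$.

In normalized coordinates $D\Theta$ is symmetric, with eigenvalues $L$ and $(\rho L)'\le L$. Differentiation gives $(\rho L)'\ge\beta L$ for $\rho\le1$. For $\rho\ge1$ it gives $(\rho L)'\ge1/2$, while $L\le51$. So the eigenvalues lie in $[k^{-10}L,L]$, and so does the upper left entry $\lambda=\dee_x\Theta_1$ of $D\Theta$. In the same coordinates,
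\begin{equation}\label{E:Theta}
1\le L\le\frac{51}{\rho_0},\quad |\Theta-\id|\le100c_j,\quad |D^q\Theta|\le C_qL\rho_0^{1-q}\quad(q\ge1).
\end{equation}
The displacement $\Theta-\id$ is linear in $c_j$, and $|c_{j+1}-c_j|\le1/M_{k-2}$. Hence $(\Theta-\id)/\delta_k$ is slow in the original coordinates.

\emph{Step 2: a vertical collapse.} Call the lifts to $\R^2$ of the rectangles $Q_j(2u_{k,j},2\tau_k)$, $j\in J_k$, \emph{cores}. On a core with center $(x_*,y_*)$ put
\begin{equation}\label{E:p}
p^0(x,y)=y_*+(y-y_*)\,b_k/\tau_k.
\end{equation}
At any other point, give $p^0$ its value at the nearest point of a core directly below. By (D2) this is well defined, and the periodic function $t^0=y-p^0$ satisfies $|t^0|\le2s_k$. By (D1), $p^0$ is non-decreasing in $y$.

Let $\phi\geq0$ be a fixed even mollifier, rescaled to have support in $[-\ell_k,\ell_k]\times[-\tau_k,\tau_k]$. Define
$$
t=\phi*\frac1{M_{k-1}}\sum_{l=0}^{M_{k-1}-1}t^0\circ R^{-l},\qquad p=y-t,\qquad P(x,y)=(x,p(x,y)).
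$$
Then $p_y\ge0$ everywhere, and $p_y=0$ where $\theta_k\ne1$. On $Q_j(a_k,\tau_k)$, $|j|\le9M_{k-1}$, the function $p$ is given by~\eqref{E:p}. The function $t/\delta_k$ is slow, because the sum for $t\circ R-t$ telescopes. Finally, $|t|\le2s_k$ and $|p_x|\le Cs_k/\ell_k$. In normalized coordinates, in which $t$ and $p$ are also divided by $b_{k-1}$, this gives
\begin{equation}\label{E:slope}
|p_x|+\frac{|t|}{\rho_0}\le C\,\frac{s_k}{\ell_k}\cdot\frac{a_{k-1}}{b_{k-1}}=e^{-8k^3+O(k^2)}\le e^{-k^3}.
\end{equation}

\emph{Step 3: the map.} Let $\kappa=e^{-k}$, let $\be_1,\be_2$ be the coordinate vectors, and put
$$
\Psi_k=\Theta\circ P+\kappa\,t\,(\lambda\circ P)\,\be_2.
$$
This formula is the same in both coordinate systems. Property (5) is immediate, and (1) follows from~\eqref{E:Theta} and~\eqref{E:slope}.

In normalized coordinates, with $D\Theta$, $L$ and $\lambda$ evaluated at $P$, the same two estimates give
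\begin{equation}\label{E:DPsi}
\begin{aligned}
\dee_x\Psi_k&=D\Theta\,\be_1+O(e^{-k^3}L),\\
\dee_y\Psi_k&=p_y\bigl(D\Theta\,\be_2+O(\kappa L)\bigr)+\kappa\lambda\be_2.
\end{aligned}
\end{equation}
Consequently
\begin{align*}
\det D\Psi_k&=p_y\bigl(\det D\Theta+O(\kappa L^2)\bigr)+\kappa\lambda\bigl(\lambda+O(e^{-k^3}L)\bigr)\\
&\ge\tfrac12k^{-20}L^2(p_y+\kappa).
\end{align*}
So $\Psi_k$ is a local diffeomorphism homotopic to the identity, and hence a diffeomorphism. Since $|D\Psi_k|\le CL(1+p_y)$, the inverse matrix has norm at most $Ck^{20}e^k$. Returning to the original coordinates costs a factor $a_{k-1}/b_{k-1}\le e^{2k^4}$. This proves (3).

Suppose that $p_y=0$. In the original coordinates, the lower left entry of $D\Psi_k$ acquires the factor $b_{k-1}/a_{k-1}\le e^{-k^3}$. So~\eqref{E:DPsi} gives
$$
D\Psi_kv=\lambda\,(v_1,\kappa v_2)+O(e^{-k}\lambda|v_1|).
$$
As $w_{k-1}(v_1,\kappa v_2)=w_k(v)$ and $|v_1|\le C|w_k(v)|$, this proves (4).

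It remains to prove (2). Let $j\in I_{k-1}$, and use normalized coordinates centered at $j\alpha$. The map $P$ takes $Q_j(a_k,\tau_k)$ linearly onto $[-\rho_0,\rho_0]\times[-\rho_1,\rho_1]$, where $\rho_1=b_k/b_{k-1}\le\rho_0$. With $\zeta=P(z)$ we have
$$
\Psi_k(z)=\bigl(L\zeta_1,\ (L-\kappa(1-\tau_k/b_k)\lambda)\,\zeta_2\bigr).
$$
This map fixes the center. By~\eqref{E:c} the formula is the same for $j$ and $j+1$, so $\Psi_k$ commutes with $R$ here. On this rectangle
$$
L\ge50c_j/(e\sqrt3\,\rho_0)\ge10c_j/\rho_0,
$$
and the coefficient of $\zeta_2$ is at least $L/2$. Hence the image of the boundary misses the open centered rectangle with half-sides $10c_j$ and $5c_j\rho_1/\rho_0$, and the image of the interior contains it. In the original coordinates, the first half-side is $10u_{k-1,j}$, and the second is at least $5\ell_{k-1}b_k/a_k\ge10\tau_{k-1}$.
\end{proof}

\subsection{The conjugacies}
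We define smooth conformal structures $\sigma_k$ on $\T^2$ through their Beltrami coefficients $\mu_k$ in the coordinates $w_k$. Put $\mu_{k_0}=0$, and let $\mu_k$ be $\theta_k$ times the coefficient of $\Psi_k^*\sigma_{k-1}$.

By Lemma~\ref{L:Psi}(2), $\theta_k=1$ on $\Psi_k^{-1}(E_{k-1})$, so $\sigma_k=\Psi_k^*\sigma_{k-1}$ there. Where $\theta_k\ne1$ we have $\mu_{k-1}\circ\Psi_k=0$, and (4) applies. So $\sigma_k$ is everywhere within distance $Ce^{-k}$ of $\Psi_k^*\sigma_{k-1}$.

Put $\Phi_k=\Psi_{k_0+1}\circ\dots\circ\Psi_k$. It follows that the sets $\Phi_k(E_k)$ increase, and that the structures $(\Phi_k)_*\sigma_k$ converge to a structure $\sigma$, uniformly on $\T^2$ and in $\omega$. The structure $\sigma$ is within $Ce^{-k}$ of $(\Phi_k)_*\sigma_k$, and equals it on $\Phi_k(E_k)$.

Let $G\colon\R^2\to\C$ be the quasiconformal homeomorphism that makes $\sigma$ standard, with $G(0)=0$ and $G(\be_1)=1$. It conjugates $\Z^2$ to the lattice generated by $1$ and $T(\omega)=G(\be_2)$. The function $T$ is continuous. The map $G\circ w_{k_0}^{-1}$ fixes $0$ and $1$ and has dilatation at most $1+Ce^{-k_0}$, so $|T(\omega)-\omega|\le1/2$ for large $k_0$. Brouwer's theorem, applied to $\omega\mapsto i+\omega-T(\omega)$, gives $\omega$ with $T(\omega)=i$. We fix this $\omega$ and identify $\C$ with $\R^2$. Then $G$ descends to a homeomorphism of $\T^2$ homotopic to the identity.

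Put $G_k=G\circ\Phi_k$. As a map from $\sigma_k$ to the standard structure, $G_k$ is $(1+Ce^{-k})$-quasiconformal, and it is conformal on the interior of $E_k$. In particular, for each $\gamma<1$ there is $m$ such that $G_m^{-1}$ is $\gamma$-H\"older. By (3), the map $G_k^{-1}\circ G_m$ is $e^{3k^5}$-Lipschitz for $k>m$. Since $\gamma$ is arbitrary,
\begin{equation}\label{E:expand}
|z-z'|\ge\delta_k/N\quad\Longrightarrow\quad|G_k(z)-G_k(z')|\ge\delta_k^{1+o(1)}.
\end{equation}

By (1), the maps $G_k^{-1}$ converge uniformly to a map $h$ homotopic to the identity. By (2) we have $G_k(H_{k,j})\subset G_{k+1}(H_{k+1,j})$, and hence
\begin{equation}\label{E:h}
h=j\alpha\quad\text{on }G_k(H_{k,j}),\qquad j\in I_k.
\end{equation}

\begin{lemma}\label{L:Fibers}
If $z\in\T^2$ is not in the $R$-orbit of $0$, then $h^{-1}(z)$ is a point.
\end{lemma}

\begin{proof}
Call $k$ \emph{good} if $z$ lies in none of the rectangles $Q_j(1000a_k,1000b_k)$ with $|j|\le40M_{k-1}$. If $k$ and $k+1$ are both not good, then the two corresponding indices $j$ coincide by (D1). If this happened for all large $k$, we would have $z=j\alpha$. So infinitely many $k$ are good.

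We now work in $\R^2$. Let $h(X)=h(X')=z$, and put $z_k=G_k^{-1}(X)$ and $z_k'=G_k^{-1}(X')$. By~\eqref{E:h} these points are not in $E_k$. By (1) they differ from $z$ by at most $200a_k$ horizontally and $200b_k$ vertically.

Let $k$ be good. The second part of (1), applied to $\Psi_{k+1}$, improves the horizontal bound to $200\ell_k$. By (D1), the segment $[z_k,z_k']$ meets at most one hole $H_{k,j}$, and for this hole $u_{k,j}=\ell_k$ because $k$ is good. Hence $z_k$ and $z_k'$ can be joined outside $E_k$ by a path of length at most $C\ell_k$.

Each $\Psi_l$ maps the complement of $E_l$ into the complement of $E_{l-1}$. By (4), it multiplies lengths there by at most $100a_{l-1}/a_l$, when these are measured in $w_l$ and $w_{l-1}$. Therefore
$$
|G^{-1}(X)-G^{-1}(X')|\le C\,100^k\,\ell_k/a_k=C\,100^ke^{-k^2}.
$$
Letting $k\to\infty$ through good values gives $X=X'$.
\end{proof}

\subsection{The limit diffeomorphism}
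Let $f_k=G_k\circ R\circ G_k^{-1}$. Let $\xi_k$ be the Beltrami coefficient of $(G_k)_*R^*\sigma_k$ on $G_k(E_k)$, and let $\xi_k=0$ elsewhere. Outside $S_k$ we have $R^*\sigma_k=\sigma_k$, so $\xi_k$ is smooth and supported in $G_k(S_k)$. By the dilatation bound for $G_k$, the coefficient of $f_k$ differs from $\xi_k$ by at most $Ce^{-k}$ almost everywhere.

\begin{lemma}\label{L:Smooth}
We have $\xi_k=\xi_{k-1}$ on $G_{k-1}(E_{k-1})$, and
$$
\|D^q(\xi_k-\xi_{k-1})\|_\infty\le\delta_k^{2-q-o(1)},\qquad q=0,1,2.
$$
\end{lemma}

\begin{proof}
For $j\in I_{k-1}$ we have $\theta_k=1$ on $Q_{j+1}(a_k,\tau_k)$. So on the interior of $Q_j(a_k,\tau_k)$, property (2) gives
$$
R^*\sigma_k=R^*\Psi_k^*\sigma_{k-1}=\Psi_k^*R^*\sigma_{k-1}.
$$
This proves the first claim. It remains to estimate the derivatives of $\xi_k$ at points $G_k(z)$ with $z\in S_k$ and $\Psi_k(z)\notin E_{k-1}$.

Let $\nu$ be $\theta_k$ times the Beltrami coefficient of $\Psi_k$, computed in the coordinates $w_k$ and $w_{k-1}$. By (3) and (5), the function $\nu$ is slow and $1-|\nu|\ge1/N$. Both $\Psi_k(z)$ and $R(\Psi_k(z))$ are at distance at least $\tau_{k-1}$ from $\supp\theta_{k-1}$. By (5), we have $|D\Psi_k|\le N$ and $|\Psi_k\circ R-R\circ\Psi_k|\le N\delta_k^3$. So there is a disc of radius $\delta_k/N$ about $z$, contained in $E_k$, on which $\mu_k=\nu$ and $\mu_k\circ R=\nu\circ R$. On this disc the composition formula for Beltrami coefficients reads
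\begin{equation}\label{E:xi}
\xi_k\circ G_k=\frac{\nu\circ R-\nu}{1-\bar\nu\,(\nu\circ R)}\cdot
\frac{\dee G_k/\dee w_k}{\overline{\dee G_k/\dee w_k}}.
\end{equation}

Choose an affine map $A$ of $\D$ into this disc with $A(0)=z$, such that the coefficient of $A^*\sigma_k$ vanishes at $0$ and has $C^3$-norm at most $1/2$. By the bounds on $\nu$, this can be done with both singular values of $DA$ between $\delta_k/N$ and $\delta_k$, for a larger $N$. Apply (Q1) to $g=G_k\circ A$. By~\eqref{E:expand}, the number $d$ in (Q1) is at least $\delta_k^{1+o(1)}$.

Now compose~\eqref{E:xi} with $A$, and consider derivatives of order at most $2$ at $0$. Those of the first factor are at most $N\delta_k^2$, because $\nu$ is slow. Those of the second factor are at most $N$, by (Q1) and the bound $|\dee G_k/\dee w_k|\ge|DG_k|/N$. Composing with $g^{-1}$ and using (Q1) again, we get
$$
|D^q\xi_k(G_k(z))|\le N\delta_k^2\,d^{-q}\le\delta_k^{2-q-o(1)}.\qedhere
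$$
\end{proof}

By Lemma~\ref{L:Smooth} and interpolation, the functions $\xi_k$ converge in $C^s$, for every $s<2$, to a function $\xi$. It equals $\xi_k$ on $G_k(E_k)$ and is uniformly small elsewhere when $k$ is large. So $\sup|\xi|<1$, and the maps $f_k$ are uniformly quasiconformal. A subsequence converges to a homeomorphism $f$ of $\T^2$ with Beltrami coefficient $\xi$. Thus $f$ is a $C^r$-diffeomorphism for every $r<3$.

Passing to the limit in $G_k^{-1}\circ f_k=R\circ G_k^{-1}$ gives $h\circ f=R\circ h$. By Lemma~\ref{L:Fibers} and~\eqref{E:h}, the map $f$ has Denjoy type and $\Lambda\ne\T^2$. The support of $\xi_k$ lies in the interior of $G_k(E_k)$, which misses $\Lambda$ by~\eqref{E:h}. So $\xi=0$ on $\Lambda$, that is, $f$ is conformal on $\Lambda$.

\subsection{The round ball}
For $j\in\Z$, let $k=k(j)$ be the first level with $j\in I_k$, and let $x_j=G_k(j\alpha)\in\C$. By (2) we have $x_j=G_l(j\alpha)$ for all $l\ge k$, so $f(x_j)=x_{j+1}$. Let $U_j$ be the component of $\C\setminus\Lambda$ that contains $x_j$, and let $d_j=\dist(x_j,\Lambda)$. The domain $U_j$ is bounded, and it is simply connected by Lemma~\ref{L:Top}(ii). The numbers $d_j$ and $d_{j+1}$ are comparable, and $d_j\to0$ as $|j|\to\infty$.

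By~\eqref{E:expand} and~\eqref{E:h}, we have $d_j\ge\delta_k^{1+o(1)}$. On $U_j$ we have $\xi_{k-1}=0$, and hence $|\xi|\le\delta_k^{2-o(1)}$. So for each $r\in(2,3)$ and all large $|j|$,
\begin{equation}\label{E:small}
\sup_{U_j}|\xi|\le d_j^{r-1}.
\end{equation}
In what follows the constants depend on $r$, but the objects constructed do not.

Let $\varphi_j\colon\D\to U_j$ be a conformal map with $\varphi_j(0)=x_j$. Let $A_j$ be the M\"obius map with the same $2$-jet at $0$ as $\varphi_j$. By the theorems of Koebe and Bieberbach, the round disc $\Delta_j=A_j(\frac1{100}\D)$ lies in $B(x_j,d_j/4)$.

By (Q2) and~\eqref{E:small}, the map $\varphi_{j+1}^{-1}\circ f\circ\varphi_j$ is within $Cd_j^{r-1}$ of a rotation $O_j$. By Koebe's theorem, the holomorphic map $g_j=\varphi_{j+1}\circ O_j\circ\varphi_j^{-1}$ then satisfies $|f-g_j|\le Cd_j^r$ on $B(x_j,d_j/2)$. The M\"obius map
$$
W_j=A_{j+1}\circ O_j\circ A_j^{-1}
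$$
takes $\Delta_j$ onto $\Delta_{j+1}$ and has the same $2$-jet as $g_j$ at $x_j$.

By Lemma~\ref{L:Top}(iii), both $\bar\dee f$ and $D\bar\dee f$ vanish on $\Lambda$. At $x_j$ they are therefore $O(d_j^{r-1})$ and $O(d_j^{r-2})$, respectively. Let $T_j$ be the holomorphic part of the second order Taylor polynomial of $f$ at $x_j$. Then $|D^q(f-T_j)|\le Cd_j^{r-q}$ on $B(x_j,d_j)$ for $q\le2$. Cauchy's estimates for $g_j-T_j$ give the same bounds for $W_j-T_j$ at $x_j$. In particular, for large $|j|$, the first two derivatives of $W_j$ at $x_j$ are bounded, and the first is bounded away from $0$. Since $W_j$ is M\"obius, its third derivative is then bounded on $B(x_j,d_j)$. It follows that
\begin{equation}\label{E:W}
|D^q(W_j-f)|\le Cd_j^{r-q}\quad\text{on }B(x_j,d_j),\qquad q=0,1,2,
\end{equation}
and that $W_j-f$ has bounded $C^r$-norm there.

Let $\chi_j$ be a rescaled fixed bump function, equal to $1$ on $B(x_j,d_j/4)$ and supported in $B(x_j,d_j/2)$. By~\eqref{E:W}, the functions $\chi_j(W_j-f)$ are bounded in $C^r$ for each $r<3$. By interpolation they tend to $0$ in each of these norms. Their supports project to disjoint discs in $\T^2$. So for large $j_0$ the formula
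$$
\hat f=f+\sum_{|j|\ge j_0}\chi_j(W_j-f)
$$
defines a diffeomorphism of $\T^2$ that is $C^r$ for all $r<3$. It maps $\Delta_j$ onto $\Delta_{j+1}$ for $|j|\ge j_0$.

For each of the finitely many other $j$, first make $\hat f$ smooth near $\overline{\Delta}_j$ by a $C^1$-small change supported in $U_j$. Then compose with a smooth diffeomorphism, compactly supported in $U_{j+1}$, that carries the image of $\Delta_j$ onto $\Delta_{j+1}$.

The resulting diffeomorphism agrees with $f$ outside the domains $U_j$, has the same derivative as $f$ on $\Lambda$, and maps $U_j$ onto $U_{j+1}$. Hence $h$ still semi-conjugates it to $R$. It has Denjoy type, it is conformal on $\Lambda$, and $\Delta_0$ is a round wandering ball.
\qed

\section{Concluding remarks}\label{S:Remarks}

\noindent
Theorems~\ref{T:Main} and~\ref{T:Sharp} together show that a Denjoy-type $C^r$-diffeomorphism of $\T^2$, $r\geq1$, can have a round wandering ball if and only if $r<3$. In higher dimensions we have only upper bounds for this threshold.

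\begin{question}
What is the optimal exponent in Theorem~\ref{T:Main}{\rm(b)} for $n\ge3$? In particular, does $C^3$ suffice for $n=3$?
\end{question}

For $n=3$ conformal flatness is detected by the Cotton tensor, which involves three derivatives of the metric. This is why the proof of Lemma~\ref{L:Local} does not cover $C^3$-diffeomorphisms of $\T^3$.

Finally, the disc $\Delta_0$ in our example is a proper subset of the wandering domain $U_0$. We do not know whether there is an example in which an entire wandering domain and all of its iterates are round.

\begin{thebibliography}{McS93}

\bibitem[AK70]{AK70} D.~V.~Anosov, A.~B.~Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970), 1--35.

\bibitem[AIM09]{AIM09} K.~Astala, T.~Iwaniec, G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton Univ. Press, 2009.

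\bibitem[IM01]{IM01} T.~Iwaniec, G.~Martin, \emph{Geometric function theory and non-linear analysis}, Oxford Univ. Press, 2001.

\bibitem[LS16]{LS16} T.~Liimatainen, M.~Salo, \emph{Local gauge conditions for ellipticity in conformal geometry}, Int. Math. Res. Not. (2016); arXiv:1310.3666.

\bibitem[McS93]{McS93} P.~D.~McSwiggen, \emph{Diffeomorphisms of the torus with wandering domains}, Proc. Amer. Math. Soc. 117 (1993), 1175--1186.

\bibitem[Me19]{Me19} S.~Merenkov, \emph{No round wandering domains for $C^1$-diffeomorphisms of tori}, Ergodic Theory Dynam. Systems 39 (2019); arXiv:1705.01512.

\bibitem[Me21]{Me21} S.~Merenkov, \emph{No bounded geometry wandering domains for sufficiently regular automorphisms}, arXiv:2105.08760.

\bibitem[Me24]{Me24} S.~Merenkov, \emph{On a question of Kwakkel and Markovic on existence of wandering domains with bounded geometry}, arXiv:2405.02176.

\bibitem[Na18]{Na18} A.~Navas, \emph{Wandering domains for diffeomorphisms of the $k$-torus: a remark on a theorem by Norton and Sullivan}, Ann. Acad. Sci. Fenn. Math. 43 (2018), 419--424.

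\bibitem[NS96]{NS96} A.~Norton, D.~Sullivan, \emph{Wandering domains and invariant conformal structures for mappings of the $2$-torus}, Ann. Acad. Sci. Fenn. Math. 21 (1996), 51--68.

\bibitem[Sc64]{Sc64} W.~M.~Schmidt, \emph{Metrical theorems on fractional parts of sequences}, Trans. Amer. Math. Soc. 110 (1964), 493--518.

\bibitem[Sch95]{Sch95} O.~Schramm, \emph{Transboundary extremal length}, J. Anal. Math. 66 (1995), 307--329.

\end{thebibliography}

\end{document}
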